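\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\qmq}[1]{\quad\mbox{#1}\quad}
\newcommand{\im}{\mathrm{i}}

\title{{\bf\Large A short proof of the Berry-Esseen bound for the uniform multinomial occupancy model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{MSC 2020 subject classifications: Primary 60F05, 60C05}
\footnotetext{Key words and phrases: urn models, change of measure, local limit theorem}}

\begin{abstract}
When $n$ balls are thrown uniformly into $m$ urns, the number of urns receiving exactly $d\ge 2$ balls has a reweighted binomial distribution. We show that the weight is nearly Gaussian, and deduce that the count, with variance $\sigma_{n,m}^2$ and standardized value $W_{n,m}$, satisfies
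$$
\sup_{z\in\mathbb{R}}|P(W_{n,m}\le z)-\Phi(z)|\le \frac{C}{\sigma_{n,m}}\quad\mbox{for all $n\ge d$ and $m\ge 2$,}
$$
where $\Phi$ is the standard normal distribution function and $C$ depends only on $d$. This contains the theorem of Bartroff and Goldstein, whose bound is larger by the factor $1+(n/m)^3$. The proof needs no coupling, no induction and no prior knowledge of the order of the variance.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the Berry-Esseen theorem of \citet{BG13} for the number of urns of a given occupancy, and removes from their bound a factor that grows with the ratio of balls to urns. The argument is a change of measure. If the occupancies were independent Poisson variables, the count would be binomial. Conditioning on the total number of balls multiplies the binomial probabilities by a weight, which turns out to be nearly Gaussian. Since a normal density times a Gaussian weight is again of normal form, the rate of approximation is inherited from the binomial.

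Fix $d\ge 2$. Let $n\ge d$ balls be placed independently and uniformly in $m\ge 2$ urns, and let $Y$ count the urns that receive exactly $d$ of them. Writing $Y$ as a sum of $m$ indicators, and $(n)_j$ for the falling factorial, its mean and variance are
\begin{align}
\mu_{n,m}&=m\,\frac{(n)_d}{d!\,m^d}\left(1-\frac1m\right)^{n-d},\label{mean}\\
\sigma_{n,m}^2&=\mu_{n,m}-\mu_{n,m}^2+m(m-1)\frac{(n)_{2d}}{(d!)^2m^{2d}}\left(1-\frac2m\right)^{n-2d},\label{variance}
\end{align}
where the last term is absent if $n<2d$. Both $\{Y=0\}$ and $\{Y\ge1\}$ have positive probability, so $\sigma_{n,m}>0$. We prove the following.

\begin{theorem}\label{thm:occ}
For every $d\ge2$ there is a constant $C$, depending only on $d$, such that $W_{n,m}=(Y-\mu_{n,m})/\sigma_{n,m}$ satisfies
\begin{equation}\label{main}
\sup_{z\in\mathbb{R}}|P(W_{n,m}\le z)-\Phi(z)|\le \frac{C}{\sigma_{n,m}}\quad\mbox{for all $n\ge d$ and $m\ge2$.}
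\end{equation}
\end{theorem}

Theorem 1.1 of \citet{BG13} is the same statement with $C(1+(n/m)^3)/\sigma_{n,m}$ on the right, and so follows from \eqref{main}.

A matching lower bound comes from the lattice structure, as in \citet{Englund81}. By Chebyshev's inequality, $Y$ puts mass at least $3/4$ on a set of at most $1+4\sigma_{n,m}$ integers, and the supremum in \eqref{main} is at least half the largest atom. Thus the order of the error is determined for all values of the parameters.

\begin{corollary}\label{cor:occ}
For $d\ge2$, $n\ge d$ and $m\ge 2$, with $C$ depending only on $d$,
$$
\frac{3}{8(1+4\sigma_{n,m})}\le\sup_{z\in\mathbb{R}}|P(W_{n,m}\le z)-\Phi(z)|\le\frac{C}{1+\sigma_{n,m}}.
$$
\end{corollary}

The first ingredient of the proof is Kolchin's exact formula for the weight, Lemma \ref{lem:kolchin}; see \citet[Chapter~II]{KSC78} and \citet[Section~1.2]{Kolchin99}. The idea of combining this formula with a local limit theorem is also Kolchin's, who used it to obtain the limit laws of occupancy counts. The second ingredient, which is our contribution, is the estimate of the weight in Lemma \ref{lem:weight}. It is a single inequality, valid for all $n$ and $m$ and at every point of the support. Integrated against three test functions, it gives the distribution function, the mean and the variance of $Y$ at the same time.

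Berry-Esseen bounds for $d=0$ and $d=1$ are due to \citet{Englund81} and \citet{Penrose09}. For $d\ge2$, \citet{BG13} construct an unbounded size bias coupling and check the six conditions of an inductive theorem of \citet{Goldstein13}, which requires three Efron-Stein estimates and a separate study of $\sigma_{n,m}^2$. \citet{Fang14} uses the same coupling for approximation in total variation. Another line of work starts from Bartlett's integral formula for a conditional characteristic function. In this way \citet{QR82} treat empty urns, and \citet{KLP19} prove a general conditional Berry-Esseen inequality, whose hypotheses hold in our model when $n/m$ is bounded away from zero and infinity. \citet{MJM14} and \citet{Mir26} obtain bounds and expansions for general sums of functions of the occupancies, centered and scaled by approximations to their mean and variance. Supplemented by estimates of the exact moments, these last results should also lead to \eqref{main}, so our claim concerns the simplicity of the proof rather than priority for the rate. That route requires estimates of a multivariate characteristic function and its derivative, followed by a smoothing inequality. Here the only Fourier analysis is one univariate inversion, and the only limit theorem quoted is applied to the binomial distribution.

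Section \ref{sec:binomial} sets up the change of measure, and Section \ref{sec:proof} proves Theorem \ref{thm:occ}. Section \ref{sec:discussion} contains some remarks, and two elementary lemmas are proved in the Appendix. The letters $c$ and $C$ stand for positive constants that may change from line to line. They, and the constants implied by $O(\cdot)$, depend on $d$ alone. We write $Z$ for a standard normal variable and $\phi_u$ for the centered normal density with variance $u$.

\section{Binomial Change of Measure}\label{sec:binomial}

Let $\xi$ be Poisson with mean $\lambda=n/m$, and set
$$
p=P(\xi=d)=\frac{e^{-\lambda}\lambda^d}{d!},\qquad q=1-p\qmq{and}\tau=\sqrt{mpq}.
$$
Let $\zeta$ have the distribution of $\xi$ conditioned on $\xi\ne d$, and let $S_j$ be the sum of $j$ independent copies of $\zeta$, with $S_0=0$.

\begin{lemma}[Kolchin]\label{lem:kolchin}
Let $B$ be binomial with parameters $m$ and $p$. Then for $0\le k\le m$,
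$$
P(Y=k)=P(B=k)R_k,\qmq{where} R_k=\frac{n!\,e^n}{n^n}\,P(S_{m-k}=n-kd).
$$
\end{lemma}

\begin{proof}
Take independent copies $\xi_1,\ldots,\xi_m$ of $\xi$, with sum $N$, and let $B$ be the number of them equal to $d$. Given $N=n$, the $\xi_i$ are distributed as the occupancies of the urns, so
$$
P(Y=k)=P(B=k\,|\,N=n)=P(B=k)\,\frac{P(N=n\,|\,B=k)}{P(N=n)}.
$$
Given which $k$ of the $\xi_i$ equal $d$, the others are independent copies of $\zeta$, so the numerator is $P(kd+S_{m-k}=n)$. The denominator is $e^{-n}n^n/n!$.
\end{proof}

We now identify the Gaussian function that approximates $R_k$. Let $a$ and $v>0$ be the mean and variance of $\zeta$. Computing the mean and variance of $\xi$ by conditioning on whether $\xi=d$ gives
\begin{equation}\label{total}
\lambda=pd+qa\qmq{and}\lambda=qv+pq(a-d)^2.
\end{equation}
Define $\rho\in(0,1]$ by $\rho^2=qv/\lambda$, and put
$$
x_k=\frac{k-mp}{\tau}\qmq{and}g(x)=\frac{\phi_{\rho^2}(x)}{\phi_1(x)}=\frac1\rho\exp\left(-\frac{1-\rho^2}{2\rho^2}\,x^2\right).
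$$
By \eqref{total}, the point $n-kd$ differs from the mean of $S_{m-k}$ by
$$
y_k=n-kd-(m-k)a=\tau(a-d)x_k,\qmq{and} y_k^2=n(1-\rho^2)x_k^2.
$$
When $k$ is near $mp$, the variance of $S_{m-k}$ is near $mqv=n\rho^2$, and the normal density with this variance satisfies
\begin{equation}\label{gauss}
\sqrt{2\pi n}\;\phi_{n\rho^2}(y_k)=g(x_k).
\end{equation}
In view of Stirling's formula, then, $g(x_k)$ is the value to expect for $R_k$.

\section{Auxiliary Results and Proof of Theorem 1.1}\label{sec:proof}

We use the classical nonuniform version of the Berry-Esseen theorem.

\begin{theorem}[\citealp{Nagaev65}]\label{thm:nagaev}
There is an absolute constant $L$ such that, for independent and identically distributed $\eta_1,\ldots,\eta_m$ with mean zero and variance one,
$$
\left|P\left(\frac{\eta_1+\cdots+\eta_m}{\sqrt m}\le x\right)-\Phi(x)\right|\le\frac{L\,E|\eta_1|^3}{\sqrt m\,(1+|x|^3)}\quad\mbox{for all $x\in\mathbb{R}$.}
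$$
\end{theorem}

A Bernoulli variable has third absolute central moment at most $pq$, so for the standardized binomial $X=(B-mp)/\tau$ this gives
\begin{equation}\label{binomial}
|P(X\le x)-\Phi(x)|\le\frac{L}{\tau(1+|x|^3)}.
\end{equation}

The next two lemmas are proved in the Appendix. With $\zeta'$ an independent copy of $\zeta$, let
$$
\beta=E|\zeta-a|^3\qmq{and}\gamma=P(\zeta-\zeta'=1).
$$
The first lemma is the usual local limit theorem \citep[see][Chapter~VII]{Petrov75}, with its dependence on the distribution of the summands made explicit.

\begin{lemma}\label{lem:llt}
For all integers $j\ge1$ and $l$,
$$
|P(S_j=l)-\phi_{jv}(l-ja)|\le\frac{C\beta}{j\gamma^2}.
$$
\end{lemma}

\begin{lemma}\label{lem:poisson}
For all $\lambda>0$,
\begin{enumerate}
\item\label{part:p} $p\le1/2$ and $(1+\lambda)^{12}p\le C\lambda$,
\item\label{part:rho} $\rho\ge c$,
\item\label{part:beta} $\beta/\gamma^2\le C(1+\lambda)^6/\lambda$.
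\end{enumerate}
\end{lemma}

\subsection*{Proof of Theorem 1.1}

Suppose first that $\tau<1$, so that $mp<2$. Applying $1-x\le e^{-x}$ in \eqref{mean} and \eqref{variance} yields
$$
\sigma_{n,m}^2\le mp\,e^{d/m}+(mp)^2e^{4d/m}\le C.
$$
As the left side of \eqref{main} is at most one, the theorem holds in this case. From now on let $\tau\ge1$.

\subsubsection*{The distribution function and the first two moments}

Lemma \ref{lem:weight}, which follows this proof, shows that
\begin{equation}\label{weight}
|R_k-g(x_k)|\le\frac{C(1+x_k^2)}{\tau}\quad\mbox{for all $0\le k\le m$.}
\end{equation}
Let $U=(Y-mp)/\tau$, let $h(x)$ be one of the functions ${\bf 1}(x\le z)$, $x$ and $x^2$, and set $f=hg$. Lemma \ref{lem:kolchin} says that $Eh(U)=E[h(X)R_B]$. Since $|h(x)|\le1+x^2$ and $EX^4\le3+\tau^{-2}\le4$, we obtain from \eqref{weight} that
$$
|Eh(U)-Ef(X)|\le\frac{C}{\tau}\,E(1+X^2)^2\le\frac C\tau.
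$$
Because $c\le\rho\le1$, the functions $g(x)$, $g'(x)$ and $xg'(x)$ are bounded in absolute value by $C$. Hence $|f'(x)|\le C(1+|x|)$, except that in the indicator case $f$ has a jump at $z$ of size at most $C$. Integration by parts and \eqref{binomial} now give
$$
|Ef(X)-Ef(Z)|\le\frac C\tau\left(1+\int_{-\infty}^\infty\frac{1+|x|}{1+|x|^3}\,dx\right)\le\frac C\tau.
$$
Finally, $Ef(Z)=Eh(\rho Z)$ by the definition of $g$. The three choices of $h$ therefore yield
\begin{equation}\label{three}
\sup_{z}|P(U\le z)-\Phi(z/\rho)|\le\frac C\tau,\qquad |EU|\le\frac C\tau,\qquad |EU^2-\rho^2|\le\frac C\tau.
\end{equation}

\subsubsection*{Standardization}

Let $b$ and $s=\sigma_{n,m}/(\rho\tau)$ be the mean and standard deviation of $U/\rho$. By \eqref{three} and $\rho\ge c$,
\begin{equation}\label{bs}
|b|\le C/\tau\qmq{and}|s-1|\le|s^2-1|\le C/\tau.
\end{equation}
We have $|\Phi(sz)-\Phi(z)|\le|s-1|$ for all $z$. Indeed, for $s\ge1/2$ this follows from the mean value theorem and $|z|\phi_1(z/2)\le1$, while for $s<1/2$ the left side is at most $1/2$. As $W_{n,m}\le z$ if and only if $U\le\rho(b+sz)$,
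$$
|P(W_{n,m}\le z)-\Phi(z)|\le\frac C\tau+|\Phi(b+sz)-\Phi(z)|\le\frac C\tau+|b|+|s-1|\le\frac C\tau.
$$
Since $\sigma_{n,m}=s\rho\tau\le C\tau$ by \eqref{bs}, this proves \eqref{main}.\qed

\bigskip

It remains to supply the estimate of the weight.

\begin{lemma}\label{lem:weight}
Inequality \eqref{weight} holds for all $n\ge d$ and $m\ge2$.
\end{lemma}

\begin{proof}
Write $x=x_k$, $y=y_k$ and $j=m-k=mq-\tau x$. Part \ref{part:p} of Lemma \ref{lem:poisson} gives
\begin{equation}\label{absorb}
q\ge1/2,\qquad\lambda p\le C\qmq{and}(1+\lambda)^6\,\tau\le C\sqrt n.
\end{equation}

Suppose that $j\ge mq/2$. By Lemma \ref{lem:llt}, Part \ref{part:beta} of Lemma \ref{lem:poisson} and \eqref{absorb},
$$
|P(S_j=n-kd)-\phi_{jv}(y)|\le\frac{C(1+\lambda)^6}{m\lambda}=\frac{C(1+\lambda)^6}{n}\le\frac{C}{\tau\sqrt n}.
$$
The variances $jv$ and $mqv=n\rho^2$ are both at least $n\rho^2/2\ge cn$, and they differ by $\tau|x|v=n\rho^2p|x|/\tau\le n|x|/\tau$. Since $|\partial\phi_u(y)/\partial u|\le Cu^{-3/2}$ for all $y$,
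$$
|\phi_{jv}(y)-\phi_{n\rho^2}(y)|\le\frac{C|x|}{\tau\sqrt n}.
$$
Combining these two bounds with \eqref{gauss} and Stirling's formula, in the form $n!\,e^n/n^n=\sqrt{2\pi n}\,(1+O(1/n))$, we find
$$
R_k=\left(1+O\left(\frac1n\right)\right)\left(g(x)+O\left(\frac{1+|x|}{\tau}\right)\right).
$$
This implies \eqref{weight}, as $g\le C$ and $1/n\le C/\tau$.

If instead $j<mq/2$, then $\tau x>m/4$, so that
$$
\frac{x^2}{\tau}\ge\frac{m^2}{16\tau^3}\ge\frac{\sqrt n}{16\sqrt{\lambda p^3}}\ge c\sqrt n.
$$
In this case \eqref{weight} holds because $R_k$ and $g(x)$ both lie between $0$ and $C\sqrt n$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Powers of $1+n/m$ arise in our estimates, as they do in those of \citet{BG13}. They disappear from the result because they multiply $1/\sqrt n$, while the rate to be proved is $1/\tau$, and $\tau^2/n$ is exponentially small when $n/m$ is large. This is the content of the last inequality in \eqref{absorb}, and it is why crude bounds suffice in Lemma \ref{lem:poisson}.

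The gain is visible in the right-hand intermediate domain of \citet{KSC78}, where $n/m$ and $\mu_{n,m}$ both tend to infinity. Take
$$
n=\lfloor m(\log m+(d-\alpha)\log\log m)\rfloor\qmq{with}\alpha>0.
$$
Then $\tau^2$, and by \eqref{bs} also $\sigma_{n,m}^2$, is of order $(\log m)^\alpha$. The bound of \citet{BG13} tends to zero only for $\alpha>6$, a limitation they point out in their Section 4. Corollary \ref{cor:occ} gives the exact order $(\log m)^{-\alpha/2}$ for every $\alpha>0$.

The nonuniformity in Theorem \ref{thm:nagaev} is only a convenience. The function ${\bf 1}(x\le z)g(x)$ has total variation at most $2/\rho$, so the ordinary Berry-Esseen theorem handles it. The functions $xg(x)$ and $x^2g(x)$ have third derivatives bounded by $C$, so Lindeberg's replacement argument handles them.

Lastly, the assumption $d\ge2$ is needed for Parts \ref{part:rho} and \ref{part:beta} of Lemma \ref{lem:poisson} as $\lambda\to0$. It ensures that deleting the value $d$ leaves in place the values $0$ and $1$, which then carry nearly all the Poisson mass.

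\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:llt}}

The variable $D=\zeta-\zeta'$ satisfies $P(|D|=1)=2\gamma$, $ED^2=2v$ and $E|D|^3\le8\beta$. Hence $\gamma\le v$ and $\gamma\le4\beta$. Let $\chi$ be the characteristic function of $\zeta-a$. For $|t|\le\pi$,
$$
|\chi(t)|^2=E\cos(tD)\le1-2\gamma(1-\cos t)\le1-4\gamma t^2/\pi^2,
$$
so both $|\chi(t)|$ and $e^{-vt^2/2}$ are at most $e^{-\gamma t^2/5}$. The distributions with characteristic functions $\chi(t)$ and $e^{-vt^2/2}$ share their first two moments, and their third absolute moments are $\beta$ and $\sqrt{8/\pi}\,v^{3/2}\le2\beta$. Taylor's theorem therefore gives $|\chi(t)-e^{-vt^2/2}|\le\beta|t|^3$. Using $\gamma\le1$, it follows that for $|t|\le\pi$,
$$
|\chi(t)^j-e^{-jvt^2/2}|\le j\beta|t|^3e^{-(j-1)\gamma t^2/5}\le Cj\beta|t|^3e^{-j\gamma t^2/5}.
$$
With $y=l-ja$, Fourier inversion reads
$$
P(S_j=l)=\frac1{2\pi}\int_{-\pi}^\pi e^{-\im ty}\chi(t)^j\,dt\qmq{and}\phi_{jv}(y)=\frac1{2\pi}\int_{-\infty}^\infty e^{-\im ty}e^{-jvt^2/2}\,dt.
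$$
Bounding $e^{-jvt^2/2}$ by $2/(jvt^2)$ for $|t|>\pi$, these differ by at most
$$
Cj\beta\int_{-\infty}^\infty|t|^3e^{-j\gamma t^2/5}\,dt+\int_{|t|>\pi}\frac{2\,dt}{jvt^2}\le\frac{C\beta}{j\gamma^2}+\frac{C}{jv}.
$$
As $1/v\le1/\gamma\le4\beta/\gamma^2$, the lemma follows.\qed

\subsection*{Proof of Lemma \ref{lem:poisson}}

Part \ref{part:p}: The probability $p$ is largest at $\lambda=d$, where it is at most $(2\pi d)^{-1/2}<1/2$ by Stirling's formula. The second claim holds because $(1+\lambda)^{12}\lambda^{d-1}e^{-\lambda}$ is bounded on $(0,\infty)$.

Part \ref{part:rho}: By \eqref{total} we have $q(a-d)=\lambda-d$, and hence
$$
\rho^2=1-\frac{p(\lambda-d)^2}{q\lambda}.
$$
This function of $\lambda$ is continuous on $(0,\infty)$, and positive since $v>0$. It tends to one as $\lambda\to\infty$ and, because $d\ge2$, also as $\lambda\to0$. It is therefore bounded away from zero.

Part \ref{part:beta}: As $\zeta\ge0$ and $q\ge1/2$,
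$$
\beta\le E\zeta^3+a^3\le2E\zeta^3\le4E\xi^3=4(\lambda+3\lambda^2+\lambda^3)\le6\lambda(1+\lambda)^2,
$$
so it suffices to show that $\gamma\ge c\lambda/(1+\lambda)^2$. Whenever neither $r$ nor $r+1$ equals $d$, we have $\gamma\ge P(\xi=r)P(\xi=r+1)$. If $\lambda<d+1$, taking $r=0$ gives $\gamma\ge\lambda e^{-2\lambda}\ge c\lambda$. If $\lambda\ge d+1$, take $r=\lfloor\lambda\rfloor>d$. Then
$$
2P(\xi=r+1)\ge P(\xi=r)\ge\frac{e^{-r-1}r^r}{r!}\ge\frac{c}{\sqrt\lambda}
$$
by Stirling's formula, so $\gamma\ge c/\lambda$. In both cases the required bound holds.\qed

\end{document}
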